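# Endogenous completeness for diffusions with unbounded and degenerate coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramkov and Predoiu proved a "backward" martingale representation theorem for uniformly elliptic diffusions with bounded, time-analytic coefficients, and left the unbounded case open. We prove the theorem on an arbitrary open state space under a Lyapunov condition. This covers measurable drifts of linear growth, confining drifts of any polynomial growth, and the Heston model with time-dependent parameters under the strict Feller condition. The terminal state price density may be merely measurable, and payoffs may jump and have Gaussian growth. Two examples show that the time regularity and the Gaussian growth exponent are optimal.

## 1. Introduction

Let $D\subset\mathbb R^d$ be open, and let $X$ be a $D$-valued weak solution of
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad t\in[0,1].\tag{1.1}$$
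Here $X_0$ is deterministic, $\sigma$ is an invertible $d\times d$ matrix, and $(\mathcal F_t)$ is the usual augmentation of the filtration of $X$. We abbreviate $\int_s^t\beta(r,X_r)\,dr$ to $\int_s^t\beta$. Given Borel functions $G>0$, $\beta$, and $F^j,\alpha^j,f^j,g^j$ for $1\le j\le J$, put
$$\xi=G(X_1)e^{\int_0^1\beta},\qquad Y_t=\mathbb E[\xi\mid\mathcal F_t],\qquad \frac{d\mathbb Q}{d\mathbb P}=\frac{\xi}{Y_0},$$
$$A^j_t=\int_0^te^{\int_0^s\alpha^j}\Big(f^j(s,X_s)+\frac{g^j(s,X_s)}{Y_s}e^{\int_0^s\beta}\Big)ds,$$
$$\psi^j=F^j(X_1)e^{\int_0^1\alpha^j}+A_1^j,\qquad S_t=\mathbb E^{\mathbb Q}[\psi\mid\mathcal F_t].$$
The market is *complete* if every $\mathbb Q$-local martingale is a constant plus a stochastic integral with respect to $S$. This is the model of Kramkov and Predoiu [KP]. Their preliminary change of measure replaces $b$ by $b+\sigma\gamma$, and our $\mathbb P$ is their $\widetilde{\mathbb P}$.

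### Previous results

To my knowledge, the strongest general theorem stated in terms of the coefficients is still that of [KP]. It gives completeness for $D=\mathbb R^d$ under the following assumptions.

- The functions $b,\sigma,\sigma^{-1},\alpha^j,\beta$ are bounded, and $\sigma$ is uniformly continuous in $x$.
- The functions $b,\sigma,\alpha^j,\beta,e^{-N|x|}f^j,e^{-N|x|}g^j$, as maps from time into $L^\infty$, are analytic on $(0,1)$ and Hölder continuous on $[0,1]$.
- $F$ and $G$ have weak derivatives of at most exponential growth, and $DF$ has rank $d$ almost everywhere.

The authors call boundedness the most severe constraint of their setup, and leave its removal open.

Anderson and Raimondo [AR] treat Brownian motion. Riedel and Herzberg [RH] treat bounded, analytic, autonomous coefficients. Both need full rank only on an open set. Hugonnier, Malamud and Trubowitz [HMT] allow unbounded coefficients and assets with no terminal payoff, but they *assume* analyticity of the transition density. This can be checked for special processes, such as Gaussian ones. Kannai and Raimondo [KR] introduced quasi-analytic hypotheses into the problem.

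Among later papers, Schwarz [Sc] relaxes the rank condition for $d=2$ and smoother bounded coefficients. Alziary and Takáč [AT] prove analyticity of prices, and completion by a call, in the Heston model with constant parameters. Kramkov and Pulido [KPu] show that the measures $\mathbb Q$ giving completeness form an empty or a dense set, which does not decide the question for a given $\mathbb Q$.

On the PDE side, Tanabe [Ta] studied time regularity in classes $\{M_k\}$ for generators of analytic semigroups. Dong and Zhang [DZ] proved time analyticity of caloric functions of Gaussian growth. Extensions to heat equations with potentials or gradient drifts are in [Ze, Wu].

### What is new

Theorem 1 contains the theorem of [KP] and goes beyond it in three ways.

1. **Unbounded and degenerate coefficients.** A Lyapunov inequality replaces boundedness and uniform ellipticity. Nothing is assumed about transition densities, and the drift is only measurable in $x$. Corollaries 2 and 3 give explicit cases.
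2. **Rough terminal data.** Under the Hölder condition on $\sigma$ used in [KP], $G$ needs no regularity, and $F$ need only be differentiable almost everywhere. If $G$ is continuous almost everywhere, the Hölder conditions can be dropped. Assets with no terminal payoff are allowed.
3. **Sharp thresholds.** The theorem holds for a Denjoy–Carleman class in time if and only if the class is quasi-analytic. For linearly growing drifts, the admissible growth of the data rises from $e^{N|x|}$ to $e^{\delta|x|^2}$, and the exponent $2$ is optimal (Theorem 4).

The rank condition below is of first order, so the higher-order criteria of [HMT, Sc] and the call-option result of [AT] are complementary to ours. The Lyapunov condition is sufficient, and I do not claim that it is necessary.

The proof in [KP] uses analytic semigroups on $L^p(dx)$, which are unavailable already for the Ornstein–Uhlenbeck operator. We replace them by a weighted, uniformly local maximal regularity estimate (Proposition 6). Time regularity then follows by the parameter trick of Masuda and Angenent [An]. Propagating a nonzero determinant backwards from $t=1$ is the strategy of [AR, HMT, KP].

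## 2. Results

Write $a=\sigma\sigma^*$, $L=\frac12a:D^2+b\cdot\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Put
$$c_0=\beta,\qquad c_j=\alpha^j+\beta\quad(1\le j\le J).$$
Matrices carry the operator norm, and $\Sigma^{-*}=(\Sigma^{-1})^*$. The open ball of radius $r$ about $0$ is $B_r$.

### Time regularity

Fix $M_k=k!\,m_k$, where $1=m_0\le m_1$ and $(m_k)$ is positive and log-convex. The quasi-analyticity condition is
$$\sum_k M_k/M_{k+1}=\infty.\tag{QA}$$
The analytic case is $m_k=1$. The sequence $m_k=\prod_{i=1}^k\log(e+i)$ also satisfies (QA), and its class contains nowhere analytic functions.

For a positive weight $\mathsf w(t,x)$, let $\mathcal C[\mathsf w]$ be the set of Borel functions $\phi$ on $[0,1]\times D$ with the following properties: $|\phi|\le C\mathsf w$; each $\phi(\cdot,x)$ is smooth on $(0,1)$; and for every compact $I\subset(0,1)$ there is $C_I$ such that
$$|\partial_t^k\phi|\le C_I^{k+1}M_k\,\mathsf w\quad\text{on }I\times D,\qquad k\ge0.$$

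### Hypotheses

We assume that there are Borel functions $\Lambda:D\to[1,\infty)$ and $\Sigma:D\to GL_d(\mathbb R)$, a constant $K\ge1$, and a modulus of continuity $\omega$ for which (H1)–(H3) hold. Put
$$R(x)=\Lambda(x)^{-1/2}\Sigma(x),\qquad E_x=x+R(x)B_1 .$$
One should think of $\Sigma(x)$ as a reference volatility and of $1/\Lambda(x)$ as the time needed to cross the cell $E_x$.

**(H1) Cells.** For every $x\in D$ we have $E_x\subset D$, and $K^{-1}\le\Lambda(y)/\Lambda(x)\le K$ for $y\in E_x$. The matrix $a_x(t,z)=\Sigma(x)^{-1}a(t,x+R(x)z)\Sigma(x)^{-*}$ satisfies
$$K^{-1}I\le a_x(t,z)\le KI,\qquad|a_x(t,z)-a_x(t,z')|\le\omega(|z-z'|)$$
for $t\in[0,1]$ and $z,z'\in B_1$.

**(H2) Lyapunov functions.** From every starting point $(t,x)$, the solution of (1.1) stays in $D$ through time $1$. There are positive $\Phi_0,\dots,\Phi_J\in C^{1,2}([0,1]\times D)$, nonincreasing in $t$, such that
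$$(\partial_t+L+c_j)\Phi_j\le(K-\Lambda/K)\,\Phi_j,$$
$$K^{-1}\le\Phi_j(s,y)/\Phi_j(t,x)\le K\quad\text{if }y\in E_x,\ |s-t|\le1/\Lambda(x).$$

**(H3) Data.** We have
$$\Sigma^{-1}a\Sigma^{-*}\in\mathcal C[1],\qquad\Sigma^{-1}b\in\mathcal C[\Lambda^{1/2}],\qquad c_0,\dots,c_J\in\mathcal C[\Lambda].$$
Also $G\le K\Phi_0(1,\cdot)$, and for $j\ge1$,
$$|F^j|G\le K\Phi_j(1,\cdot),\qquad f^j\in\mathcal C[\Lambda\Phi_j/\Phi_0],\qquad g^j\in\mathcal C[\Lambda\Phi_j].$$

### The rank condition

Call $G$ *regular at* $x_0$ in either of two cases:

- $G$ is continuous at $x_0$;
- $G$ is approximately continuous at $x_0$, and near $(1,x_0)$ the matrix $a$ is Hölder continuous in $t$, uniformly in $x$.

Every Borel function is approximately continuous almost everywhere. So under the Hölder condition, every $G$ is regular almost everywhere.

Call $x_0$ *nondegenerate* if $G$ is regular at $x_0$ and there are $d$ indices $j$ with linearly independent vectors $\pi^j$, each of one of the following types.

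- **(T)** $F^j$ is differentiable at $x_0$, and $\pi^j=\nabla F^j(x_0)$.
- **(R)** $F^j=0$ near $x_0$, $G$ is differentiable at $x_0$, $f^j$ and $g^j$ are differentiable at $(1,x_0)$, and $\pi^j=\nabla\big(f^j(1,\cdot)+g^j(1,\cdot)/G\big)(x_0)$.

Type (R) is modelled on the condition on running dividends in [HMT].

**Theorem 1.** *Assume (QA) and (H1)–(H3). Then $\mathbb Q$ and $S$ are well defined. The market is complete in each of the following cases.*

*(a) Almost every point of $D$ is nondegenerate.*

*(b) $D$ is connected, $a,b,\beta,\alpha^j,f^j,g^j$ are real-analytic on $(0,1)\times D$, and at least one point is nondegenerate.*

**Corollary 2 (unbounded drifts).** *Let $D=\mathbb R^d$ and $q\ge2$. Suppose that $N^{-1}I\le a\le NI$ and that $a$ is uniformly continuous in $x$, uniformly in $t$. Suppose that $a\in\mathcal C[1]$, $b\in\mathcal C[\langle x\rangle^{q-1}]$, and*
$$x\cdot b\le N\langle x\rangle^2\ \text{ if }q=2,\qquad x\cdot b\le N-|x|^q/N\ \text{ if }q>2.$$
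*There is $\delta=\delta(d,q,N)>0$ such that (H1)–(H3) hold whenever*
$$c_j\in\mathcal C[\langle x\rangle^{2q-2}],\qquad c_j\le C+\delta\langle x\rangle^{2q-2},$$
$$f^j,g^j\in\mathcal C[e^{\delta\langle x\rangle^q}],\qquad G+|F|\le Ce^{\delta\langle x\rangle^q}.$$

For $q=2$ the bound on $x\cdot b$ is automatic for some $N$.

The theorem of [KP] follows by taking $q=2$ and $M_k=k!$. Indeed, a bounded analytic map $(0,1)\to L^\infty$ has a version in $\mathcal C[1]$, obtained by summing its local power series off one null set. Changing versions does not change the model, by (F4) below. The functions $F,G$ of [KP] are locally Lipschitz, so Rademacher's theorem and their rank assumption make almost every point nondegenerate.

**Corollary 3 (Heston model).** *Let $D=\mathbb R\times(0,\infty)$ and*
$$a=x_2\begin{pmatrix}1&\rho\nu\\ \rho\nu&\nu^2\end{pmatrix},\qquad b=\begin{pmatrix}r-x_2/2\\ \theta-\kappa x_2\end{pmatrix}.$$
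*Here $r,\theta,\kappa,\nu,\rho\in\mathcal C[1]$ are functions of $t$ with $\inf\nu>0$, $\sup|\rho|<1$ and $\inf(2\theta-\nu^2)>0$. Put $\mathsf w=(1+e^{x_1})(1+x_2)^N$. Then (H1)–(H3) hold whenever*
$$c_j\in\mathcal C[1],\qquad f^j\in\mathcal C[1+x_2],\qquad g^j\in\mathcal C[\mathsf w],\qquad(1+|F|)G\le C\mathsf w.$$

For example, under (QA), the stock ($F^1=e^{x_1}$) and a variance swap ($F^2=0$, $f^2=x_2$, $g^2=0$) form a complete market for every bounded $G>0$ that is differentiable almost everywhere.

**Theorem 4 (sharpness).** *Take $G=1$ and $\beta=\alpha^j=g^j=0$.*

*(a) If (QA) fails, there is an incomplete market with $d=J=2$, $\sigma=I$, $b\in\mathcal C[1]$ and $f^j=0$. In it $F$ is real-analytic, $F$ and $DF$ have exponential growth, and $\det DF\ne0$ almost everywhere.*

*(b) Let $d=J=1$ and $X=W$. Consider bounded smooth $F$ and $f$ such that $F'\neq0$ almost everywhere and*
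$$|\partial_t^kf(t,x)|\le C\langle x\rangle^{qk}\qquad(k\ge0).\tag{2.1}$$
*If $q\le2$, every such market is complete. If $q>2$, some such market is incomplete.*

Examples showing that analyticity cannot simply be dropped appear in [KP, HMT]. Those of [KP] concern $\sigma$ and the dividends. Part (a) needs only the drift and applies to every non-quasi-analytic class. Part (b) shows that even bounded dividends that are entire functions of time can give an incomplete market.

## 3. Preliminaries

### Standard facts

Fix $p=d+3$ and put $Q_r=(0,r^2)\times B_r$. The space $W^{1,2}_p$ has one time derivative and two space derivatives in $L^p$. Our equations run backwards, so the parabolic boundary of a cylinder consists of its lateral and terminal parts.

Call $\mathcal P=\partial_t+\frac12a:D^2+b\cdot\nabla+c$ *standard* if its coefficients are bounded and measurable, and $a$ is uniformly elliptic and uniformly continuous in space, uniformly in time. The constants in (F1) and (F2) depend only on these bounds, the modulus of continuity, $d$ and $r$.

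**(F1)** [K2, Ch. 5; LSU, Lemma II.3.3]. For standard $\mathcal P$ and $w\in W_p^{1,2}(Q_{2r})$,
$$\|w\|_{W^{1,2}_p(Q_r)}\le C\big(\|\mathcal Pw\|_{L^p(Q_{2r})}+\|w\|_{L^p(Q_{2r})}\big).$$
On a cylinder over a ball, the $W^{1,2}_p$ norm controls Hölder norms of $w$ and $\nabla w$ on the closure.

**(F2)** (Aleksandrov–Krylov maximum principle [Li, Thm. 7.1].) Let $\mathcal P$ be standard on $Q=(0,s_1)\times O\subset Q_1$, with $O$ open. If $w\in W^{1,2}_{p,\rm loc}(Q)\cap C(\overline Q)$ is nonpositive on the parabolic boundary, then $w\le C\|(\mathcal Pw)^-\|_{L^p(Q)}$.

**(F3)** [LSU, Thm. IV.9.1]. Let $\mathcal P$ be standard on a bounded cylinder with smooth base, with $a$ continuous on the closure. For $h\in L^p$ and $\varphi$ smooth on the closure, there is $w\in W^{1,2}_p$ with $\mathcal Pw=h$ and $w=\varphi$ on the parabolic boundary.

**(F4)** [SV, Chs. 7 and 10; K1, Ch. 2]. If $\partial_t+L$ is standard over each compact subset of $D$, then (1.1) has a unique weak solution up to its exit from $D$. The laws $\mathbb P_{t,x}$ form a measurable strong Markov family. The process $(t,X_t)$ spends no time in Lebesgue null sets, and Itô's formula holds for $W^{1,2}_{p,\rm loc}$ functions.

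**(F5)** [JS, III.4.29 and III.5.24]. By weak uniqueness, every $\mathbb P$-local martingale is a constant plus an integral with respect to $W$. For $\mathbb Q\sim\mathbb P$, the same holds under $\mathbb Q$ with the Girsanov-transformed Brownian motion $W^{\mathbb Q}$.

**(F6)** (Denjoy–Carleman [Ru, Ch. 19].) Consider functions on an interval with $|\phi^{(k)}|\le C^{k+1}M_k$. Under (QA), such a function vanishes identically if all its derivatives vanish at one point. Hence it is either zero or has only isolated zeros. If (QA) fails, there are nonzero such functions supported in any given interval.

### Products and inverses

Log-convexity gives $m_im_{k-i}\le m_k$, that is,
$$\binom kiM_iM_{k-i}\le M_k.\tag{3.1}$$
By Leibniz's rule, $\mathcal C[\mathsf w_1]\cdot\mathcal C[\mathsf w_2]\subset\mathcal C[\mathsf w_1\mathsf w_2]$.

Say that a smooth curve in a Banach space is *of class $M$* if its $k$th derivative has norm at most $C^{k+1}M_k$ for all $k$. By (3.1), bounded bilinear maps preserve this class.

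**Lemma 5.** *Let $\mu\mapsto P_\mu$, $\mu\in[0,\frac12]$, be a curve of class $M$ of bounded operators between two Banach spaces. If $P_0$ is invertible, then $P_\mu^{-1}$ exists and is of class $M$ on some $[0,\mu_0]$ with $\mu_0>0$.*

*Proof.* For small $\mu_0$, the inverse $Z_\mu$ exists and is smooth. Put $z_k=\sup_\mu\|Z_\mu^{(k)}\|/M_k$. Differentiating $PZ=I$ and using (3.1) gives
$$z_k\le z_0\sum_{i=1}^kC^{i+1}z_{k-i}.$$
Choose $H>C$ with $z_0C\sum_{i\ge1}(C/H)^i\le1$. By induction, $z_k\le z_0H^k$. ∎

### Rescaling

From here through Section 6 we assume (H1)–(H3). Multiplying $\Phi_j$ by $e^{K(1-t)}$ and then enlarging $K$, we may assume
$$(\partial_t+L+c_j)\Phi_j\le-\Lambda\Phi_j/K.\tag{3.2}$$
Let $(c,\Phi)$ denote any of the pairs $(c_j,\Phi_j)$, and put $\mathcal P=\partial_t+L+c$.

For $y\in E_x$, (H1) compares $a(t,y)$ with both $\Sigma(x)\Sigma(x)^*$ and $\Sigma(y)\Sigma(y)^*$. Therefore
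$$|\Sigma(x)^{-1}\Sigma(y)|\le K,\qquad|\Sigma(y)^{-1}\Sigma(x)|\le K,\qquad|R(y)^{-1}R(x)|\le K^{3/2}.\tag{3.3}$$
It follows that $\mathcal P$ is standard over compact subsets of $D$. With (H3), it also follows that $a$ is continuous on $(0,1)\times D$.

Given a base point $(t,x)$, write
$$\hat w(s,z)=w\big(t+s/\Lambda(x),\,x+R(x)z\big).$$
Then $\widehat{\mathcal Pw}=\Lambda(x)\hat{\mathcal P}\hat w$, where $\hat{\mathcal P}$ has the coefficients
$$\Sigma(x)^{-1}\hat a\,\Sigma(x)^{-*},\qquad\Lambda(x)^{-1/2}\Sigma(x)^{-1}\hat b,\qquad\Lambda(x)^{-1}\hat c.\tag{3.4}$$
By (H1), (H3) and (3.3), $\hat{\mathcal P}$ is standard for $z\in B_1$, **with constants independent of the base point**. For the same reason, if $a,b,c$ are replaced by their $k$th $t$-derivatives at times in a compact $I\subset(0,1)$, the expressions (3.4) are bounded by $C_I^{k+1}M_k$.

## 4. Maximal regularity and regularity in time

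Fix $0<t_0<T<1$, and $r\in(0,\frac14]$ with $4r^2<1-T$. For base points $(t,x)\in[t_0,T)\times D$, define the truncated cylinders
$$Q_\rho^{t,x}=Q_\rho\cap\{s<\Lambda(x)(T-t)\}.$$
Let $\mathcal H$ and $\mathcal U$ be the Banach spaces of functions on $[t_0,T]\times D$ with finite norms
$$\|h\|_{\mathcal H}=\sup_{t,x}\frac{\|\hat h\|_{L^p(Q_r^{t,x})}}{\Lambda(x)\Phi(t,x)},\qquad
\|w\|_{\mathcal U}=\sup\frac{|w|}\Phi+\sup_{t,x}\frac{\|\hat w\|_{W^{1,2}_p(Q_r^{t,x})}}{\Phi(t,x)}.$$
Elements of $\mathcal U$ are required to be continuous. Let $\mathcal U_0=\{w\in\mathcal U:w(T,\cdot)=0\}$. By (3.4), $\mathcal P:\mathcal U\to\mathcal H$ is bounded.

We will use the bound
$$\|\hat h\|_{L^p(Q^{t,x}_{1/2})}\le C\Lambda(x)\Phi(t,x)\|h\|_{\mathcal H}.\tag{4.1}$$
To see it, work in the coordinates based at $(t,x)$. By (H1) and (3.3), the cylinder $Q_r$ attached to any point of $\overline Q_{1/2}$ contains a cylinder of height $r^2/K$ and radius $rK^{-3/2}$ based at that point. So a bounded number of truncated cylinders of size $r$ cover $Q^{t,x}_{1/2}$ up to a null set. Their Jacobians and weights are comparable to those at $(t,x)$, which gives (4.1).

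**Proposition 6.** *The operator $\mathcal P:\mathcal U_0\to\mathcal H$ is an isomorphism.*

*Proof.* **Step 1: a weighted maximum principle.** Let $O\subset D$ be open. Let $w$ be continuous on $[t_0,T]\times(\overline O\cap D)$ and vanish for $t=T$ and for $x\in\partial O\cap D$. Suppose that $w$ is a $W^{1,2}_{p,\rm loc}$ solution of $\mathcal Pw=h$ in $(t_0,T)\times O$, and that $m=\sup|w|/\Phi$ is finite. We claim that
$$m\le C\|h\|_{\mathcal H},\qquad\text{with $C$ independent of }O.\tag{4.2}$$

Fix a base point $(t,x)\in[t_0,T)\times O$. On $Q^{t,x}_{1/2}$ put
$$\eta(s,z)=1-4s-4|z|^2,\qquad\Psi=\hat\Phi-\varepsilon\,\Phi(t,x)\,\eta .$$
By (3.2), (H1) and (H2),
$$\hat\Phi\ge K^{-1}\Phi(t,x),\qquad\hat{\mathcal P}\hat\Phi\le-K^{-3}\Phi(t,x).$$
Also $\eta\le1$ and $|\hat{\mathcal P}\eta|\le C$. Hence there is $\varepsilon\in(0,1)$, independent of the base point, such that $\Psi\ge0$ and $\hat{\mathcal P}\Psi\le0$.

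Consider the part of $Q_{1/2}^{t,x}$ where $x+R(x)z\in O$. At each point of its parabolic boundary, either $\hat w=0$ or $\eta\le0$. In both cases $|\hat w|\le m\Psi$. Inside,
$$\hat{\mathcal P}(\pm\hat w-m\Psi)\ge-|\hat h|/\Lambda(x).$$
Apply (F2) and (4.1), and evaluate at $(s,z)=(0,0)$:
$$|w(t,x)|\le(1-\varepsilon)m\,\Phi(t,x)+C\Phi(t,x)\|h\|_{\mathcal H}.$$
Dividing by $\Phi(t,x)$ and taking the supremum proves (4.2). The case $O=D$ shows that $\mathcal P$ is injective on $\mathcal U_0$.

**Step 2: existence.** Let $h\in\mathcal H$, and exhaust $D$ by smooth open sets $O_n\Subset D$. A finite covering shows that $h\in L^p((t_0,T)\times O_n)$. By (F3), there is a solution $w_n$ of $\mathcal Pw_n=h$ on this cylinder with zero parabolic boundary values. It is bounded, so Step 1 gives $|w_n|\le C\|h\|_{\mathcal H}\Phi$.

Extend $w_n$ and $h$ by zero to $T<t<1$. The equation and the $W_p^{1,2}$ regularity persist, because $w_n(T,\cdot)=0$. For each base point and all large $n$, (F1) and (4.1) give
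$$\|\hat w_n\|_{W^{1,2}_p(Q_r)}\le C\Phi(t,x)\|h\|_{\mathcal H}.$$
A subsequence converges uniformly, and weakly in $W^{1,2}_p$, over compact subsets of $D$. Its limit $w$ belongs to $\mathcal U_0$, solves $\mathcal Pw=h$, and satisfies $\|w\|_{\mathcal U}\le C\|h\|_{\mathcal H}$. ∎

**Proposition 7.** *Let $h\in\mathcal C[\Lambda\Phi]$. Let $w\in W^{1,2}_{p,\rm loc}((0,1)\times D)$ be continuous, with $\mathcal Pw=-h$ and $|w|\le C\Phi$. Then $w(\cdot,x)$ and $\nabla w(\cdot,x)$ are smooth on $(0,1)$ for every $x$. For each compact $I\subset(0,1)$,*
$$|\partial_t^kw|+|R^*\partial_t^k\nabla w|\le C_I^{k+1}M_k\,\Phi\quad\text{on }I\times D.\tag{4.3}$$

*Proof.* Choose $0<t_0<T'<T<1$ with $I\subset(t_0,T')$. Applying (F1) to $\hat w$ on $Q_{2r}$ shows that $w\in\mathcal U$.

For $\mu\in[0,\frac12]$, put $\vartheta_\mu(t)=t+\mu(T-t)$ and
$$w_\mu(t,x)=w(\vartheta_\mu(t),x),\qquad h_\mu(t,x)=(1-\mu)h(\vartheta_\mu(t),x),$$
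$$\mathcal P_\mu=\partial_t+(1-\mu)(L+c)\big|_{\text{time }\vartheta_\mu(t)}.$$
Then $\mathcal P_\mu w_\mu=-h_\mu$.

Since $\Phi$ is nonincreasing in time, $\Phi(\vartheta_\mu(t),x)\le\Phi(t,x)$. In rescaled coordinates, $\vartheta_\mu$ is the map $s\mapsto(1-\mu)s$, which sends $Q_r^{t,x}$ into $Q_r^{\vartheta_\mu(t),x}$. Thus $w_\mu\in\mathcal U$. As $\vartheta_\mu(T)=T$, we have $w_\mu-w\in\mathcal U_0$.

For any of the functions $\phi=a,b,c,h$,
$$\partial_\mu^k\big[(1-\mu)\phi\circ\vartheta_\mu\big]=(1-\mu)(T-t)^k(\partial_t^k\phi)\circ\vartheta_\mu-k(T-t)^{k-1}(\partial_t^{k-1}\phi)\circ\vartheta_\mu .$$
We have $kM_{k-1}\le M_k$ and $\|\cdot\|_{\mathcal H}\le C\sup|\cdot|/(\Lambda\Phi)$. Together with the bounds following (3.4) and the monotonicity of $\Phi$, these show that
$$\mu\mapsto\mathcal P_\mu\in\mathcal L(\mathcal U,\mathcal H),\qquad\mu\mapsto h_\mu\in\mathcal H$$
are of class $M$. Differentiability in norm follows from Taylor's formula and the same uniform bounds.

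By Proposition 6 and Lemma 5, the curve
$$w_\mu=w-\big(\mathcal P_\mu|_{\mathcal U_0}\big)^{-1}(h_\mu+\mathcal P_\mu w)$$
is of class $M$ in $\mathcal U$ on some interval $[0,\mu_0]$.

For $t\in[t_0,T']$, the height of $Q_r^{t,x}$ is at least $\min(r^2,T-T')$. So the embedding in (F1) gives
$$|\phi(t,x)|+|R(x)^*\nabla\phi(t,x)|\le C\Phi(t,x)\|\phi\|_{\mathcal U},\qquad\phi\in\mathcal U.$$
Apply these evaluation functionals to $w_\mu$. It follows that $w(\cdot,x)$ and $\nabla w(\cdot,x)$ are smooth on each interval $[t,t+\mu_0(T-t)]$, and the interiors of these intervals cover $I$. At $\mu=0$ we have $\partial_\mu^kw_\mu=(T-t)^k\partial_t^kw$, and likewise for the gradient. This proves (4.3). ∎

## 5. The price functions

**Lemma 8.** *Let $H$ and $h$ be Borel, with $|H|\le C\Phi(1,\cdot)$ and $|h|\le C\Lambda\Phi$. Then*
$$w(t,x)=\mathbb E_{t,x}\Big[e^{\int_t^1c}H(X_1)+\int_t^1e^{\int_t^sc}h(s,X_s)\,ds\Big]$$
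*converges absolutely, and $|w|\le C'\Phi$. On $(0,1)\times D$ it is a continuous $W^{1,2}_{p,\rm loc}$ solution of $\mathcal Pw=-h$. For every sequence $s_n\uparrow1$, we have $w(s_n,X_{s_n})\to H(X_1)$ almost surely under each $\mathbb P_{t,x}$.*

*Proof.* Itô's formula, (3.2) and Fatou's lemma give
$$\mathbb E_{t,x}\Big[e^{\int_t^1c}\Phi(1,X_1)+K^{-1}\int_t^1e^{\int_t^sc}(\Lambda\Phi)(s,X_s)\,ds\Big]\le\Phi(t,x).$$
This proves the first assertion.

Let $Q\Subset(0,1)\times D$ be a cylinder over a ball, with exit time $\tau$. By the strong Markov property, on $Q$ the function $w$ is the sum of
$$\mathbb E_{t,x}\int_t^\tau e^{\int_t^sc}h(s,X_s)\,ds\qquad\text{and}\qquad w_\varphi(t,x)=\mathbb E_{t,x}\big[e^{\int_t^\tau c}\varphi(\tau,X_\tau)\big],$$
with $\varphi=w$. By (F3) and Itô's formula, the first term is a continuous $W^{1,2}_p$ solution of the equation with right side $-h$.

For the same reason, $w_\varphi$ is a continuous $W^{1,2}_{p,\rm loc}$ solution of the homogeneous equation when $\varphi$ is smooth. By (F1), this property is preserved under bounded pointwise limits of $\varphi$. The monotone class theorem extends it to all bounded Borel $\varphi$.

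The last assertion follows from the Markov property and martingale convergence, since the continuous path of $X$ on $[t,1]$ is determined by its restriction to $[t,1)$. ∎

Let $u$ be the function of Lemma 8 for $(c,H,h)=(c_0,G,0)$. Then $u>0$, and Proposition 7 gives $u\in\mathcal C[\Phi_0]$. Consequently
$$h^j:=f^ju+g^j\in\mathcal C[\Lambda\Phi_j].$$
Let $v^j$ be the function of Lemma 8 for $(c,H,h)=(c_j,F^jG,h^j)$. Proposition 7 applies to it too. Put $V^j=v^j/u$.

**Proposition 9.** *Let $G$ be regular at $x_0$. As $t\uparrow1$,*
$$\nabla V^j(t,x_0)\to\pi^j\ \text{ in case (T)},\qquad\frac{\nabla V^j(t,x_0)}{1-t}\to\pi^j\ \text{ in case (R)}.$$

The proof is local. Fix a small ball $B\Subset D$ centred at $x_0$, and let $\tau$ be the minimum of $1$ and the exit time from $B$. Put
$$\varrho(t,y)=|y-x_0|+\sqrt{1-t}.$$
Let $\mathcal W$ be the linear span of $u$, the $v^j$, and the polynomials in $(t,y)$. For $w\in\mathcal W$, both $w$ and $\mathcal Dw:=(\partial_t+L)w$ are bounded on $[\frac12,1)\times\overline B$. Itô's formula up to $\tau\wedge s_n$ and the last assertion of Lemma 8 give
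$$w(t,y)=\mathbb E_{t,y}\Big[w(\tau,X_\tau)-\int_t^\tau\mathcal Dw(s,X_s)\,ds\Big].\tag{5.1}$$

The next lemma is needed only when $G$ is discontinuous at $x_0$.

**Lemma 10.** *Suppose that $a$ is Hölder continuous in $t$ on $[t_1,1]\times\overline B$, uniformly in $y$. Then for Borel $A\subset\mathbb R^d$, $t\in[t_1,1)$ and $y\in B$,*
$$\mathbb P_{t,y}(X_1\in A,\ \tau=1)\le C\big(|A|\,(1-t)^{-d/2}\big)^{1/(2p)}.$$

*Proof.* Extend $a$ from $\overline B$ to a matrix $\tilde a$ on $\mathbb R^d$ by composing with the nearest-point projection. The operators $\frac12\tilde a(t,\cdot):D^2$ are uniformly sectorial on $L^p(\mathbb R^d)$, have the common domain $W^2_p$, and are Hölder continuous in $t$; see [KP, §3].

By the Sobolevskii–Tanabe theorem [Pa, §5.6], for $\varphi\in C_c^\infty$ the problem $\partial_t\phi+\frac12\tilde a:D^2\phi=0$, $\phi(1)=\varphi$, has a $W^{1,2}_p$ solution with
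$$\|\phi(t)\|_{L^p}+(1-t)\|\phi(t)\|_{W_p^2}\le C\|\varphi\|_{L^p}.$$
The Gagliardo–Nirenberg inequality gives $\|\phi(t)\|_\infty\le C(1-t)^{-d/(2p)}\|\varphi\|_{L^p}$.

By Itô's formula, $\phi(t,y)=\widetilde{\mathbb E}_{t,y}\varphi(X_1)$, where $\widetilde{\mathbb P}_{t,y}$ is the law of the driftless diffusion with covariance $\tilde a$. By duality,
$$\widetilde{\mathbb P}_{t,y}(X_1\in A)\le C\big(|A|\,(1-t)^{-d/2}\big)^{1/p}.$$
Adding the bounded drift $b1_B$ changes this law by a Girsanov density with uniformly bounded second moment. The new law agrees with $\mathbb P_{t,y}$ up to $\tau$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 11.** *Let $w\in\mathcal W$ and $n\in\{0,1,3\}$. Suppose that $|w(1,y)|\le|y-x_0|^ne(y)$ on $\overline B$, where $e$ is bounded and Borel with $e(x_0)=0$. Suppose that either*

*(i) $e$ is continuous at $x_0$, or*

*(ii) $e$ is approximately continuous at $x_0$ and the hypothesis of Lemma 10 holds.*

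*If $n=3$, suppose also that $\mathcal Dw=o(\varrho)$ as $\varrho\to0$. Then, as $\rho\downarrow0$,*
$$|w(1-\rho^2,x_0)|+\rho\,|\nabla w(1-\rho^2,x_0)|=o(\rho^n).\tag{5.2}$$
*In case (i), also $w=o(\varrho^n)$.*

*Proof.* Start from $(t,y)$ with $\varrho(t,y)\le2\rho$. The Burkholder–Davis–Gundy inequality gives
$$\mathbb E_{t,y}\sup_{t\le s\le\tau}\varrho(s,X_s)^8\le C\rho^8,\qquad\text{hence}\qquad\mathbb P_{t,y}(\tau<1)\le C\rho^8.$$
The integral term in (5.1) is $O(\rho^2)$, which is $o(\rho^n)$ for $n\le1$. For $n=3$ it is $o(\rho^3)$, because $|\mathcal Dw|\le\epsilon\varrho+C_\epsilon\varrho^2$ for every $\epsilon>0$. By Cauchy–Schwarz,
$$|w(t,y)|\le C\rho^n\,\mathbb E_{t,y}[e(X_1)^2;\,\tau=1]^{1/2}+o(\rho^n).$$
In case (i) the expectation tends to $0$, uniformly over these starting points. Thus $w=o(\varrho^n)$.

In case (ii), restrict to starting points with $1-t\ge\frac34\rho^2$. For all $N,\epsilon>0$, Lemma 10 gives
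$$\mathbb P_{t,y}\big(e(X_1)>\epsilon,\ \tau=1\big)\le CN^{-8}+C\Big(\rho^{-d}\big|\{e>\epsilon\}\cap(x_0+B_{N\rho})\big|\Big)^{1/(2p)}.$$
Let $\rho\to0$ and then $N\to\infty$. The expectation again tends to $0$ uniformly.

In both cases, $\tilde w(s,z)=w(1-\rho^2+\rho^2s,\,x_0+\rho z)$ is $o(\rho^n)$ uniformly on $Q_{1/2}$. It solves a uniformly standard equation with right side $\rho^2\mathcal Dw=o(\rho^n)$. Now (F1) gives (5.2). ∎

*Proof of Proposition 9.* Write $t=1-\rho^2$.

**Case (T).** Lemma 11 for $u-G(x_0)$, with $n=0$, gives
$$u(t,x_0)\to G(x_0)>0,\qquad\nabla u(t,x_0)=o(1/\rho).$$
Put $z=v^j-F^j(x_0)u$ and $w=z-G(x_0)\,\pi^j\cdot(y-x_0)$. Then
$$w(1,y)=\big(F^j(y)-F^j(x_0)-\pi^j\cdot(y-x_0)\big)G(y)+\big(G(y)-G(x_0)\big)\,\pi^j\cdot(y-x_0).$$
So Lemma 11 applies with $n=1$. It gives $z(t,x_0)=o(\rho)$ and $\nabla z(t,x_0)\to G(x_0)\pi^j$. At $(t,x_0)$ we obtain
$$\nabla V^j=\frac{\nabla z}{u}-\frac{z\nabla u}{u^2}\to\pi^j.$$

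**Case (R).** Take $B$ so small that $F^j=0$ on $\overline B$. Let $\ell_0$ and $\ell$ be the first-order Taylor polynomials at $x_0$ of $G$ and of $f^j(1,\cdot)G+g^j(1,\cdot)$. Lemma 11(i) with $n=1$, applied to $u-\ell_0$ and to $v^j$, gives
$$u=\ell_0+o(\varrho),\qquad\nabla u(t,x_0)\to\nabla\ell_0,\qquad v^j=o(\varrho).$$
In particular $h^j=\ell+o(\varrho)$. The function $w=v^j-(1-t)\ell$ vanishes on $\{1\}\times\overline B$, and
$$\mathcal Dw=-c_jv^j-(h^j-\ell)-(1-t)\,b\cdot\nabla\ell=o(\varrho).$$
Lemma 11 with $n=3$ gives $v^j(t,x_0)/(1-t)\to\ell(x_0)$ and $\nabla v^j(t,x_0)/(1-t)\to\nabla\ell$. Hence
$$\nabla V^j(t,x_0)/(1-t)\to\nabla(\ell/\ell_0)(x_0)=\pi^j.\qquad∎$$

## 6. Proof of Theorem 1

**Step 1: $DV$ has rank $d$ almost everywhere on $(0,1)\times D$.** Let $x_0$ be nondegenerate, with index set $\mathcal J$ of size $d$. Define
$$\Delta=\det\big(u\nabla v^j-v^j\nabla u\big)_{j\in\mathcal J}=u^{2d}\det(\nabla V^j)_{j\in\mathcal J}.$$
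By Proposition 7 and (3.1), $\Delta(\cdot,x_0)$ is of class $M$ on compact subintervals of $(0,1)$. By Proposition 9, it is nonzero for $t$ near $1$. By (F6), it has at most countably many zeros.

In case (a), the claim now follows from Fubini's theorem.

In case (b), $(u,v^1,\dots,v^J)$ solves a linear parabolic system with real-analytic coefficients and right side. Its solutions are smooth and real-analytic in $x$ [Fr]. Since $D$ is connected, $\Delta(t,\cdot)\neq0$ almost everywhere whenever $\Delta(t,x_0)\ne0$. Fubini's theorem applies again.

**Step 2: identification of $S$.** Lemma 8 and the Markov property give $\mathbb E\xi<\infty$ and
$$Y_t=e^{\int_0^t\beta}u(t,X_t).$$
The martingale $Y$ is strictly positive, and it is continuous by (F5). Moreover
$$Y_t\,dA_t^j=e^{\int_0^tc_j}h^j(t,X_t)\,dt .$$
By the absolute convergence in Lemma 8,
$$\mathbb E[\xi|\psi^j|]\le\mathbb E\Big[e^{\int_0^1c_j}|F^jG|(X_1)+\int_0^1Y_t\,|dA^j_t|\Big]<\infty.$$
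So $\mathbb Q$ and $S$ are well defined. Bayes' rule and the Markov property give
$$S_t^j=A_t^j+\frac1{Y_t}\mathbb E\Big[e^{\int_0^1c_j}(F^jG)(X_1)+\int_t^1Y_s\,dA_s^j\,\Big|\,\mathcal F_t\Big]=A^j_t+e^{\int_0^t\alpha^j}V^j(t,X_t).$$

**Step 3: representation.** By (F5), $dS=\Theta\,dW^{\mathbb Q}$, where $\Theta\,dt=d\langle S,W\rangle$. Each $V^j$ lies in $W^{1,2}_{p,\rm loc}((0,1)\times D)$. Itô's formula on compact subintervals of $(0,1)$ therefore gives
$$\Theta_t=\operatorname{diag}\big(e^{\int_0^t\alpha^j}\big)\,(DV\,\sigma)(t,X_t).$$
By Step 1 and (F4), this $J\times d$ matrix has rank $d$ almost everywhere for $dt\otimes d\mathbb P$.

Let $Z=Z_0+\int\zeta\cdot dW^{\mathbb Q}$ be any $\mathbb Q$-local martingale. Put $H=\Theta(\Theta^*\Theta)^{-1}\zeta$ where the rank is $d$, and $H=0$ elsewhere. Then $H$ is predictable and $\Theta^*H=\zeta$ almost everywhere. So $H$ is $S$-integrable, and $Z=Z_0+\int H\cdot dS$. ∎

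## 7. Proofs of the corollaries

*Proof of Corollary 2.* Take $\Sigma=I$ and $\Lambda=\langle x\rangle^{2q-2}$. The cell $E_x$ is a ball of radius $\langle x\rangle^{1-q}\le1$, so (H1) holds.

Put $U=\langle x\rangle^q$. Then $|\nabla U|^2\le q^2\Lambda$, $|D^2U|\le C\langle x\rangle^{q-2}$ and $b\cdot\nabla U=q\langle x\rangle^{q-2}\,x\cdot b$. Hence there are $\lambda\ge0$ and $C_1,\epsilon>0$, depending only on $d,q,N$, such that
$$LU-\lambda U\le C_1-\epsilon\Lambda.$$
For $q=2$ take $\lambda$ large, noting that $U=\Lambda$. For $q>2$ take $\lambda=0$. This inequality excludes explosion.

For $\Phi^\eta=\exp(\eta e^{-\lambda t}U)$ we have
$$\frac{(\partial_t+L)\Phi^\eta}{\Phi^\eta}=\eta e^{-\lambda t}\Big(LU-\lambda U+\tfrac12\eta e^{-\lambda t}|\sigma^*\nabla U|^2\Big)\le\eta C_1-\tfrac12\eta\epsilon e^{-\lambda}\Lambda,$$
provided $0<\eta\le2\eta_0:=\epsilon/(Nq^2)$. Choose
$$\Phi_0=\Phi^{\eta_0},\qquad\Phi_j=\Phi^{2\eta_0}\ \ (j\ge1),\qquad\delta=\eta_0e^{-\lambda}\min(1,\epsilon/4).$$
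The differential inequalities in (H2) follow. The ratio bounds hold because $U$ has bounded oscillation on cells and $U\le\Lambda$. Finally, (H3) follows from $e^{\delta U}\le\Phi_0$ and $\Phi_j=\Phi_0^2$. ∎

*Proof of Corollary 3.* Take $\Sigma=\sqrt{x_2}\,I$ and $\Lambda=4(x_2+1/x_2)$. The cell $E_x$ is a ball of radius
$$\frac{x_2}{2\sqrt{1+x_2^2}}\le\tfrac12\min(1,x_2).$$
This gives (H1). The conditions on $a$ and $b$ in (H3) are immediate.

Put $n(t)=e^{-\lambda t}$ and $\phi=x_2^{-\eta}e^{n(t)x_2}$. For $i\in\{0,1\}$, direct computation gives
$$\frac{(\partial_t+L)(e^{ix_1}\phi)}{e^{ix_1}\phi}=-n\Big(\lambda+\kappa-i\rho\nu-\frac{\nu^2n}2\Big)x_2-\frac\eta{x_2}\Big(\theta-\frac{\nu^2}2(1+\eta)\Big)+O(1).$$
For $\lambda$ large and $\eta>0$ small, this is at most $C-\Lambda/C$.

The function $\phi$ tends to infinity as $x_2\to0$ or $x_2\to\infty$. So the case $i=0$ keeps the second coordinate away from $0$ and $\infty$, and then the first coordinate cannot explode.

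Take every $\Phi_j$ equal to $(1+e^{x_1})\phi$. The ratio bounds follow from the size of the cells and from $|\partial_t\log\phi|\le\lambda x_2\le\lambda\Lambda$. The rest of (H3) follows from $\mathsf w\le C\Phi_j$ and $1+x_2\le\Lambda$. ∎

## 8. Proof of Theorem 4

**Part (a).** By (F6), there is a nonzero real function $\zeta$ of class $M$ supported in $(\frac12,1)$. Put $\chi(t)=\int_0^t\zeta(s)\,ds$. Denote the state by $(x,y)$, and define
$$B(t)=\tfrac14\int_0^te^{2(t-s)}\chi(s)^2\,ds,\qquad\phi=\chi(t)\cos y,\qquad r=B(t)\cos2y-\tfrac14\int_0^t\chi(s)^2\,ds.$$
Since $B'-2B=\chi^2/4$, we have $r_t+\frac12r_{yy}=-\frac12\phi_y^2$. Take $X_0=0$, $\sigma=I$ and
$$b=\big(-\phi_t-\tfrac12\phi_{yy}-\tfrac12\phi_y^2,\ 0\big)\in\mathcal C[1].$$
Both of the functions
$$v^1=x+\phi-r,\qquad v^2=\exp(x-t/2+\phi)$$
solve $(\partial_t+L)v=0$. Their spatial Jacobian determinant is
$$v^2r_y=-2B(t)\,v^2\sin2y.$$
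Put $F=(v^1,v^2)(1,\cdot)$. Since $B(1)>0$, it has all the stated properties.

The drift is bounded, so $\sup_t|X_t|$ has all exponential moments. Therefore $S_t^j=v^j(t,X_t)$. On $[0,\frac12]$ this reads
$$S_t=\big(W_t^1,\ e^{W_t^1-t/2}\big).$$
The nonzero martingale $W^2_{t\wedge1/2}$ is orthogonal to $S$, so the market is incomplete.

**Part (b).** For every $\delta>0$,
$$\langle x\rangle^{qk}\le k!\,\delta^{-k}e^{\delta\langle x\rangle^q}.\tag{8.1}$$
If $q\le2$, completeness follows from Theorem 1(a) and Corollary 2, applied with exponent $2$ and $M_k=k!$.

Let $q>2$. We cut off a Tychonoff solution of the heat equation at a distance that depends on the frequency.

Choose $\gamma\in(\frac12+\frac1q,1)$. Take a real function $\zeta$ of Gevrey order $1/\gamma$, supported in $[\frac12,\frac32]$, with $\zeta'(1)\ne0$. Then
$$\zeta(t)=\int_{\mathbb R}e^{i\omega t}\hat\zeta(\omega)\,d\omega,\qquad|\hat\zeta(\omega)|\le Ce^{-\epsilon|\omega|^\gamma}$$
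for some $\epsilon>0$. Let $\chi$ be real and smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
$$\mathsf k(\omega,x)=\sum_{n\ge0}\frac{(-2i\omega)^nx^{2n}}{(2n)!},\qquad v_0(t,x)=\int_{\mathbb R}e^{i\omega t}\hat\zeta(\omega)\,\mathsf k(\omega,x)\,\chi\big(x\langle\omega\rangle^{-1/q}\big)\,d\omega .$$
On the support of the cutoff,
$$|\partial_x^m\mathsf k|\le(2|\omega|)^{m/2}\exp\big(3\langle\omega\rangle^{1/2+1/q}\big).$$
By the choice of $\gamma$, the function $v_0$ is smooth and all its derivatives are bounded. It is real, because replacing $\omega$ by $-\omega$ conjugates the integrand.

The operator $\partial_t+\frac12\partial_x^2$ annihilates $e^{i\omega t}\mathsf k$. So in the integral for $f_0=-(\partial_t+\frac12\partial_x^2)v_0$, only terms containing a derivative of $\chi$ remain. These vanish unless $\langle\omega\rangle\le|x|^q$. Each time derivative multiplies the integrand by $i\omega$, so $f_0$ satisfies (2.1).

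For $|x|\le1$ the cutoff equals $1$, and
$$v_0(t,x)=\sum_{n\ge0}\frac{(-2)^n\zeta^{(n)}(t)\,x^{2n}}{(2n)!}.$$
Thus $v_0=0$ on $[0,\frac12]\times[-1,1]$, while $v_0(1,\cdot)$ is analytic and nonconstant on $(-1,1)$.

Let $\phi(x)=e^{-1/(x^2-1)}$ for $|x|>1$, and $\phi=0$ otherwise. Since $\phi'\ne0$ for $|x|>1$, the sets
$$\{|x|>1:\ \partial_xv_0(1,x)+\lambda\phi'(x)=0\},\qquad\lambda\in\mathbb R,$$
are disjoint. Choose $\lambda$ for which this set is null, and put
$$v=v_0+\lambda\phi,\qquad F=v(1,\cdot),\qquad f=f_0-\tfrac\lambda2\phi''.$$
Then $F$ and $f$ are bounded and smooth, $F'\ne0$ almost everywhere, and (2.1) holds. By Itô's formula,
$$S_t=v(t,W_t)+\int_0^tf(s,W_s)\,ds,\qquad dS_t=v_x(t,W_t)\,dW_t.$$
The nonzero martingale $\int1_{\{t\le1/2,\ |W_t|<1\}}\,dW_t$ is orthogonal to $S$. So the market is incomplete. ∎

By (8.1), the last example has $f\in\mathcal C[e^{\delta\langle x\rangle^q}]$ for every $\delta>0$. Hence, already for Brownian motion, the weight $e^{\delta\langle x\rangle^2}$ in Corollary 2 cannot be replaced by $e^{\delta\langle x\rangle^{q}}$ for any $q>2$.
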